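\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title{\textbf{A Short Proof of the Edgeworth Expansion for the Largest Eigenvalue of GUE and LUE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{small}
We give a short proof of Choup's Edgeworth expansion for the largest eigenvalue of the Gaussian and Laguerre unitary ensembles. Both distribution functions are exact Fredholm determinants built from one family of operators. This family is smooth in a parameter of order $n^{-1/3}$ and passes through the Airy operator, so the expansion is an instance of Taylor's formula. No asymptotics of orthogonal polynomials, Riemann--Hilbert analysis or computer algebra is needed. The error bound is uniform on the whole real line.
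\end{small}

\section{Introduction}

The Tracy--Widom law $F_2$ serves as an approximation to the distribution of the largest eigenvalue of matrices of finite size, notably in statistics \cite{John}. One would therefore like to know the leading terms of the error. For sums of independent random variables these are supplied by the Edgeworth series \cite{Fell}. Choup \cite{Chou} found the corresponding terms for the $n\times n$ Gaussian and Laguerre unitary ensembles, GUE$_n$ and LUE$_n$, whose weights are $e^{-x^2}$ and $x^\alpha e^{-x}$ with $\alpha>-1$ fixed. The purpose of this paper is to simplify the proof of his theorem.

Choup expands the Laguerre polynomials by steepest descent and inserts the result, by computer algebra, into the Christoffel--Darboux formula. Forrester and Trinh \cite{FT} treat $\alpha$ proportional to $n$, also by steepest descent. Bornemann \cite{Bor2} starts from turning point expansions of the Hermite and Laguerre functions. He obtains higher order terms and, building on \cite{ST}, writes the corrections through derivatives of $F_2$; see \cite{AB} for the algebra involved. Liu, Mao and Zhang \cite{LMZ} reach all orders, for one-cut regular polynomial potentials, by Riemann--Hilbert analysis. These later works go beyond Choup's theorem in directions that we do not pursue. In all four approaches one first carries out an asymptotic analysis of the polynomials, then divides by $x-y$, and then lifts the kernel expansion to the determinant. The estimates hold when the scaled variable is bounded below. Here one exact formula and one application of dominated convergence replace these three steps, and the lower bound on the scaled variable is removed.

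Let $\varphi_k$ be the orthonormal Hermite functions and
\[
\ell_k^\alpha(x)=\Big(\frac{k!}{\Gamma(k+\alpha+1)}\Big)^{1/2}x^{\alpha/2}e^{-x/2}L_k^\alpha(x)
\]
the orthonormal Laguerre functions. The Hermite and Laguerre kernels are
\[
K_n(x,y)=\sum_{k<n}\varphi_k(x)\varphi_k(y),\qquad
K_n^\alpha(x,y)=\sum_{k<n}\ell^\alpha_k(x)\ell^\alpha_k(y).
\]
The distribution functions $F^{G,L}_{n,2}(t)=\bP(\lambda_{\max}\le t)$ equal $\det(I-K_n)$ and $\det(I-K_n^\alpha)$ on $L^2(t,\infty)$; see \cite{Forr}. We write $A=\Ai$ for the Airy function and put
\begin{align*}
W(X,Y)&=A(X)A'(Y)-A'(X)A(Y),\\
S(X,Y)&=A(X)A'(Y)+A'(X)A(Y),\\
D(X,Y)&=(X^2+XY+Y^2)A(X)A(Y)-(X+Y)A'(X)A'(Y).
\end{align*}
The Airy kernel is
\begin{equation}\label{airy}
K(X,Y)=\frac{W(X,Y)}{X-Y}=\int_0^\infty A(X+r)A(Y+r)\,dr .
\end{equation}
Kernels in $X,Y$ are identified with operators on $L^2(s,\infty)$, and $\|\cdot\|_1$ is the trace norm.

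Our first result concerns a deformation of $K$. For real $\alpha,\eta$ and $|\ep|\le\delta\le\frac12$, let $\Gamma_\delta$ be the contour $z=1+\delta|r|+ir$, $r\in\bR$, oriented upward, and set
\begin{gather}
\theta_\alpha(z)=\int_0^z\frac{\zeta^2+\eta\ep-\alpha\ep^2\zeta}{1-\ep^2\zeta^2}\,d\zeta,\label{theta}\\
M^{\alpha,\eta}_\ep(X,Y)=\frac1{(2\pi i)^2}\int_{\Gamma_\delta}\int_{\Gamma_\delta}
\frac{e^{\theta_\alpha(z)-Xz}\,e^{\theta_{-\alpha}(w)-Yw}}{z+w}\,dz\,dw.\label{M}
\end{gather}

\begin{thm}\label{smooth}
Given $\alpha,\eta$, there are $C,\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and $s\ge-1/\delta$, then $\ep\mapsto M_\ep^{\alpha,\eta}$ is a $C^4$ map from $[-\delta,\delta]$ to the trace class. Its derivatives may be taken under the integral sign, and
\[
\|\partial_\ep^kM^{\alpha,\eta}_\ep\|_1\le Ce^{-2s}\qquad(0\le k\le4).
\]
\end{thm}

To apply this to the two ensembles we make the choices
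\begin{equation}\label{table}
\begin{array}{llll}
\text{GUE}_n:&\ep=n^{-1/3},&\alpha=\eta=\frac12,&\Lambda=\lambda_{\max}|\lambda_{\max}|,\\[1mm]
\text{LUE}_n:&\ep=(2n+\alpha)^{-1/3},&\eta=0,&\Lambda=\lambda_{\max}.
\end{array}
\end{equation}
We take $\delta=\ep$ and define
\[
\Phi_n(s)=\bP\big(\Lambda\le2\ep^{-3}+2\ep^{-1}s\big),\qquad
\overline M=\tfrac12\big(M^{\alpha,\eta}_\ep+M^{\alpha,\eta}_{-\ep}\big).
\]

\begin{thm}\label{kernel}
In both ensembles, for large $n$ and all $s\ge-1/\ep$,
\begin{equation}\label{exact}
\Phi_n(s)=\det(I-\overline M)
\end{equation}
and
\begin{equation}\label{B}
\|\overline M-K-\ep^2B\|_1\le C\ep^4e^{-2s},\qquad
B=\tfrac15D+\big(\tfrac15-\tfrac{\eta^2}2\big)S-\tfrac\alpha2W.
\end{equation}
Also $\|B\|_1\le Ce^{-2s}$ for all $s\in\bR$. The constant $C$ is independent of $n$ and $s$.
\end{thm}

Before passing to distribution functions we list what we quote about $F_2(s)=\det(I-K)$. The operator $K$ is trace class with $0\le K\le I$ \cite{TW1}. The Airy asymptotics \cite{Olve} give $K(X,X)\sim|X|^{1/2}/\pi$ as $X\to-\infty$, so
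\begin{equation}\label{trace}
\tr K\sim\tfrac2{3\pi}|s|^{3/2}\qquad(s\to-\infty).
\end{equation}
Tracy and Widom \cite{TW1} proved
\begin{equation}\label{TW}
F_2(s)=\exp\Big(-\int_s^\infty(x-s)q(x)^2\,dx\Big),
\end{equation}
where $q''=sq+2q^3$, $q(s)\sim\Ai(s)$ at $+\infty$, and $q(s)\sim(-s/2)^{1/2}$ at $-\infty$ \cite{HM}. In particular $R=(I-K)^{-1}$ exists. It also follows that $F_2',F_2'',F_2'''$ decay faster than any power of $|s|$: the functions $q,q'$ decay exponentially at $+\infty$ and grow polynomially at $-\infty$, where $\log F_2\sim-|s|^3/12$.

\begin{thm}\label{optimal}
In both ensembles, uniformly for $s\in\bR$,
\[
\Phi_n(s)=F_2(s)-\ep^2\Big[\tfrac15s^2F_2'(s)+\big(\tfrac15-\tfrac{\eta^2}2\big)F_2''(s)\Big]+O(\ep^4).
\]
\end{thm}

The main theorem is stated in the notation of \cite{TW2}. Let $(\cdot,\cdot)$ be the inner product of $L^2(s,\infty)$, put $Q=RA$ and $P=RA'$, and define\footnote{The introduction of \cite{Chou} prints these integrals with the Painlev\'e function $q(x)$ in place of the resolvent functions. This is a misprint. Section 3 of \cite{Chou} works with the inner products given here, and \cite{AB} reads the theorem in the same way. The printed version would give $\int_s^\infty q\Ai$ for $u_0$, whereas the term of order $n^{-1/3}$ requires $\int_s^\infty q^2$.}
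\[
u_i=(Q,X^iA),\qquad v_i=(Q,X^iA'),\qquad w_i=(P,X^iA').
\]
For real constants $c_G,c_L$ set
\begin{gather*}
a^G=c_G,\qquad a^L=2^{2/3}c_L,\qquad b^G=-\tfrac1{20},\qquad b^L=\tfrac{2^{1/3}}{10},\\
E_0=2w_1-3u_2+u_1v_0-u_0v_1+u_0v_0^2-u_0^2w_0,\\
E^G=E_0+(3-20c_G^2)v_0,\qquad E^L=E_0+(20c_L^2-2)v_0 .
\end{gather*}

\begin{thm}[Choup's expansion]\label{main}
Let
\begin{align*}
t&=(2(n+c_G))^{1/2}+2^{-1/2}n^{-1/6}s&&\text{for GUE}_n,\\
t&=4(n+c_L)+2\alpha+2(2n)^{1/3}s&&\text{for LUE}_n.
\end{align*}
As $n\to\infty$, uniformly for $s\in\bR$,
\begin{equation}\label{edgeworth}
F^{G,L}_{n,2}(t)=F_2(s)\Big\{1+a^{G,L}u_0(s)\,n^{-1/3}+b^{G,L}E^{G,L}(s)\,n^{-2/3}\Big\}+O(n^{-1}).
\end{equation}
If $c_G^2+c_L^2=\frac14$, then $E^G=E^L$. In terms of the Painlev\'e II function,
\begin{equation}\label{painleve}
u_0=\int_s^\infty q(x)^2\,dx,\qquad v_0=\tfrac12(u_0^2-q^2),\qquad E_0=-s^2u_0 .
\end{equation}
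\end{thm}

The proof shows why the two ensembles have such similar corrections. They differ only through the square in the definition of $\Lambda$, which contributes a multiple of $s^2F_2'$, and the average over $\pm\ep$, which contributes a multiple of $F_2''$.

Several ingredients have earlier sources. Double contour integrals for such kernels are well known; see \cite{BBP}. The reduction of Hermite to Laguerre polynomials is used in \cite{Chou}; we apply it to the kernel as a whole. The cancellation of odd orders by symmetric centering goes back to \cite{ElK,JM}. That an antisymmetric correction does not affect the determinant to first order is used in \cite{FF}. Nonlinear changes of variable are used to simplify correction kernels in \cite{Bor1}. The formula for $E_0$ in \eqref{painleve} is due to Bornemann \cite{Bor2}, who also has errors of the order in Theorem \ref{optimal} on half-lines. What we add is the direct route through Theorem \ref{smooth} and the uniformity in the left tail.

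Theorem \ref{kernel} is deduced from Theorem \ref{smooth} in \S2, and Theorems \ref{optimal} and \ref{main} are proved in \S3. The Appendix contains the proof of Theorem \ref{smooth}.

\section{The Laguerre and Hermite kernels at the edge}

Throughout this section $\delta=\ep\in(0,\frac12]$ and
\begin{equation}\label{scale}
x=2\ep^{-3}+2\ep^{-1}X,\qquad y=2\ep^{-3}+2\ep^{-1}Y .
\end{equation}
These are positive when $X,Y\ge-1/\ep$. The determinant of a finite rank kernel $\sum f_k(x)g_k(y)$ is $\det(\delta_{jk}-\int f_jg_k)$, so a factor $(y/x)^{\alpha/2}$ does not change it.

\subsection{Laguerre case}

\begin{lemma}\label{lag}
Let $\alpha>-1$, let $m\ge0$ be an integer, and put $\eta=2m+\alpha-\ep^{-3}$. For $x,y>0$,
\[
2\ep^{-1}(y/x)^{\alpha/2}K_m^\alpha(x,y)=M_\ep^{\alpha,\eta}(X,Y).
\]
\end{lemma}

\begin{proof}
The contour $\Gamma'=\ep\Gamma_\ep$ crosses the real axis between $0$ and $1$ and opens to the right. With principal branches,
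\begin{align*}
\frac1{2\pi i}\int_{\Gamma'} e^{-xu/2}\frac{(1+u)^{k+\alpha}}{(1-u)^{k+1}}\,du&=(-1)^k2^\alpha e^{-x/2}L_k^\alpha(x),\\
\frac1{2\pi i}\int_{\Gamma'} e^{-yv/2}\frac{(1+v)^{k}}{(1-v)^{k+\alpha+1}}\,dv&=\frac{(-1)^kk!}{\Gamma(k+\alpha+1)}\Big(\frac y2\Big)^\alpha e^{-y/2}L_k^\alpha(y).
\end{align*}
Both follow from $L_k^\alpha(x)=\sum_j\binom{k+\alpha}{k-j}(-x)^j/j!$. For the first, take the residue at $u=1$. For the second, expand $(1+v)^k$ in powers of $1-v$ and use Hankel's formula
\[
\frac1{2\pi i}\int_{\Gamma'} e^{-yv/2}(1-v)^{-\nu-1}\,dv=\frac{e^{-y/2}(y/2)^\nu}{\Gamma(\nu+1)} .
\]
The product of the two integrals is $(y/x)^{\alpha/2}\ell_k^\alpha(x)\ell_k^\alpha(y)$. The sum over $k<m$ telescopes, because
\[
\frac{T_k}{(1-u)(1-v)}=\frac{T_{k+1}-T_k}{2(u+v)},\qquad
T_k=\frac{(1+u)^{k+\alpha}}{(1-u)^k}\,\frac{(1+v)^k}{(1-v)^{k+\alpha}} .
\]
The term with $T_0$ is analytic in $\re u>0$ and integrates to zero. Hence
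\[
(y/x)^{\alpha/2}K^\alpha_m(x,y)=\frac1{(2\pi i)^2}\int_{\Gamma'}\int_{\Gamma'}\frac{e^{-(xu+yv)/2}\,T_m}{2(u+v)}\,du\,dv .
\]
Substitute $u=\ep z$, $v=\ep w$ and \eqref{scale}. The factor $e^{-z/\ep^2}(1+\ep z)^{m+\alpha}(1-\ep z)^{-m}$ equals $1$ at $z=0$ and has logarithmic derivative
\[
\frac{(2m+\alpha)\ep-\alpha\ep^2z}{1-\ep^2z^2}-\frac1{\ep^2}=\theta_\alpha'(z).
\]
So it is $e^{\theta_\alpha(z)}$. Likewise the factor in $w$ is $e^{\theta_{-\alpha}(w)}$.
\end{proof}

For LUE$_n$ take $m=n$. Then $\eta=0$ and $\overline M=M_\ep^{\alpha,0}$, which gives \eqref{exact}.

\subsection{Hermite case}

The classical relations between Hermite and Laguerre polynomials \cite[(5.6.1)]{Szeg} read, for $\xi>0$,
\[
\varphi_{2k}(\xi)=(-1)^k\xi^{1/2}\ell_k^{-1/2}(\xi^2),\qquad
\varphi_{2k+1}(\xi)=(-1)^k\xi^{1/2}\ell_k^{1/2}(\xi^2).
\]
After the change of variable $x=\xi^2$, the Hermite kernel on the positive axis becomes
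\begin{equation}\label{average}
\frac{K_n(\sqrt x,\sqrt y)}{2(xy)^{1/4}}=\frac12\Big(K^{1/2}_{\lfloor n/2\rfloor}(x,y)+K^{-1/2}_{\lceil n/2\rceil}(x,y)\Big).
\end{equation}
For either parity of $n$, the two values of $2m+\alpha$ on the right are $n+\frac12$ and $n-\frac12$, in some order. Since $\ep^{-3}=n$, the two values of $\eta$ are $\pm\frac12$.

Multiply \eqref{average} by $2\ep^{-1}(y/x)^{1/4}$. Apply Lemma \ref{lag} to the first kernel, and to the second with $x$ and $y$ interchanged. From \eqref{theta} and \eqref{M},
\[
M_\ep^{-\alpha,\eta}(Y,X)=M_\ep^{\alpha,\eta}(X,Y),\qquad M_\ep^{\alpha,-\eta}=M_{-\ep}^{\alpha,\eta}.
\]
The result is therefore $\frac12(M_\ep^{1/2,1/2}+M_\ep^{1/2,-1/2})=\overline M$. This gives \eqref{exact} for GUE$_n$.

\subsection{The correction term}

Odd powers of $\ep$ cancel in $\overline M$. Theorem \ref{smooth} and Taylor's formula thus give the estimate in \eqref{B}, with $M_0$ in place of $K$ and with $B=\frac12\partial_\ep^2M_\ep|_{\ep=0}$. It remains to compute these two kernels. By \eqref{theta},
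\[
\theta_\alpha(z)=\tfrac13z^3+\ep\eta z+\ep^2\big(\tfrac15z^5-\tfrac\alpha2z^2\big)+O(\ep^3),
\]
and the Airy integral \cite{Olve} gives, for any $\delta$,
\[
\frac1{2\pi i}\int_{\Gamma_\delta}z^ke^{z^3/3-Xz}\,dz=(-1)^kA^{(k)}(X).
\]
Writing $1/(z+w)=\int_0^\infty e^{-r(z+w)}dr$ shows that $M_0=K$. The integrand of $B$ is $e^{z^3/3-Xz+w^3/3-Yw}$ times the polynomial
\[
\tfrac15(z^4-z^3w+z^2w^2-zw^3+w^4)+\tfrac{\eta^2}2(z+w)+\tfrac\alpha2(w-z).
\]
Since $A''=XA$, $A'''=A+XA'$ and $A^{(4)}=2A'+X^2A$, the three parentheses yield $D+S$, $-S$ and $-W$. This is the formula for $B$ in \eqref{B}. As $B$ does not depend on $\delta$, the bound $\|B\|_1\le Ce^{-2s}$ of Theorem \ref{smooth} holds for every $s$. Theorem \ref{kernel} is proved. \qed

\section{Expansion of the Fredholm determinant}

\subsection{The traces}

\begin{lemma}\label{traces}
We have $\tr RW=0$, $\tr RS=2v_0$, $\tr RD=-E_0$, and
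\begin{equation}\label{derivs}
F_2'=F_2u_0,\qquad F_2''=F_2\tr RS,\qquad s^2F_2'=F_2\tr RD .
\end{equation}
\end{lemma}

\begin{proof}
The kernel $f(X)g(Y)$ contributes $(Rf,g)$ to such a trace, and $R$ is symmetric. This gives the first two identities, and also
\[
\tr RD=2u_2-2w_1+(R(XA),XA).
\]
The last term is evaluated as in \cite{TW2,Chou}. Since $XK-KX=W$, we have $(I-K)(XQ)=XA+v_0A-u_0A'$, that is,
\[
R(XA)=XQ-v_0Q+u_0P .
\]
Pairing with $A'$ gives $(P,XA)=v_1-v_0^2+u_0w_0$. Pairing with $XA$ then gives $(R(XA),XA)=u_2-u_1v_0+u_0(v_1-v_0^2+u_0w_0)$. Hence $\tr RD=-E_0$.

For \eqref{derivs} we change variables. Fix $s$, and let $\psi(X)=X+\tau X^j$ with $j\in\{0,2\}$ and $\tau\ge0$ small. The kernel
\[
K_\tau(X,Y)=\sqrt{\psi'(X)\psi'(Y)}\,K(\psi(X),\psi(Y))
\]
satisfies $\det(I-K_\tau)=F_2(s+\tau s^j)$. By \eqref{airy}, $K_\tau=T_\tau T_\tau^*$, where $T_\tau$ has kernel $\sqrt{\psi'(X)}A(\psi(X)+r)$, $r>0$. The decay of $A$ and its derivatives makes $T_\tau$ smooth in $\tau$ in Hilbert--Schmidt norm, so $K_\tau$ is smooth in trace norm. Differentiating at $\tau=0$ gives
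\[
s^jF_2'=-F_2\tr R\dot K_0 .
\]

For $j=0$, \eqref{airy} gives $\dot K_0=-A(X)A(Y)$, so $F_2'=F_2u_0$. Differentiating $u_0(s+\tau)=\big((I-K_\tau)^{-1}A(\cdot+\tau),A(\cdot+\tau)\big)$ gives $u_0'=2v_0-u_0^2$. Hence $F_2''=2F_2v_0$.

For $j=2$ we have $\dot K_0=(X^2\partial_X+Y^2\partial_Y+X+Y)K$. This differential operator annihilates $1/(X-Y)$. Together with $A''=XA$, this gives
\[
\dot K_0=\frac{(X^2\partial_X+Y^2\partial_Y)W}{X-Y}=-D.\qedhere
\]
\end{proof}

Comparing Lemma \ref{traces} with the first two derivatives of \eqref{TW} proves \eqref{painleve}.

\subsection{Edgeworth expansion of $\Phi_n$}

The usual way to estimate a perturbed determinant is to combine the bound $|\det(I+T)|\le e^{\|T\|_1}$ with Cauchy's inequalities \cite[Ch.~3]{Simo}. We use the following variant, which improves as $s\to-\infty$.

\begin{lemma}\label{det}
If $K$ and $T$ are trace class and $0\le K\le I$, then
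\[
|\det(I-K-T)|\le\exp(\|T\|_1-\tr K).
\]
\end{lemma}

\begin{proof}
In dimension $N$, the singular values $\sigma_j$ of $I-K-T$ satisfy
\[
\sum\sigma_j\le\|I-K\|_1+\|T\|_1=N-\tr K+\|T\|_1,
\]
and $\prod\sigma_j\le\exp\sum(\sigma_j-1)$. In general, compress $K$ and $T$ by finite rank orthogonal projections increasing to $I$. The compressions converge in trace norm, so the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $h=\ep^2$. For $s\ge-1/\ep$ define $B_n$ by $\overline M=K+hB+h^2B_n$, and for other $s$ put $B_n=0$. By Theorem \ref{kernel}, both $\|B\|_1$ and $\|B_n\|_1$ are at most $\mu=\mu(s)=C_0(1+e^{-2s})$, with a constant $C_0\ge1$. Consider the entire function
\[
f(\lambda)=\det(I-K-\lambda B-\lambda^2B_n)=\sum_{j\ge0}f_j\lambda^j .
\]
We have $f_0=F_2$ and, by Lemma \ref{traces},
\[
f_1=-F_2\tr RB=-\tfrac15s^2F_2'-\big(\tfrac15-\tfrac{\eta^2}2\big)F_2''.
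\]
So we must show that $\Phi_n(s)-f_0-f_1h=O(h^2)$. Lemma \ref{det} and \eqref{trace} give
\begin{equation}\label{disc}
|f(\lambda)|\le e^{2-\tr K}\le C_1\mu^{-2}\qquad(|\lambda|\le1/\mu),
\end{equation}
with $C_1$ independent of $n$ and $s$. Hence $|f_j|\le C_1\mu^{j-2}$.

For large $n$ define $s_*$ by $h\mu(s_*)=\frac12$. Then $s_*\ge\log\ep>-1/\ep$. If $s\ge s_*$, then $\Phi_n(s)=f(h)$ by \eqref{exact}, and
\[
|\Phi_n(s)-f_0-f_1h|\le C_1h^2\sum_{j\ge2}(h\mu)^{j-2}\le2C_1h^2 .
\]
If $s<s_*$, then $1/\mu\le2h$, so $|f_0|+|f_1|h\le6C_1h^2$. Moreover $\Phi_n(s)\le\Phi_n(s_*)\le4C_1h^2$, by monotonicity and \eqref{disc} at $s_*$.
\end{proof}

\subsection{Fine tuning}

We now prove Theorem \ref{main}. Let $n$ be large, and suppose first that $|s|\le1/\ep$. Then $t>0$, and \eqref{table} gives $F_{n,2}^{G,L}(t)=\Phi_n(\sigma)$, where
\begin{align*}
\sigma&=\tfrac\ep2t^2-\ep^{-2}=c_G\ep+(1+c_G\ep^3)^{1/2}s+\tfrac14\ep^2s^2&&\text{for GUE}_n,\\
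\sigma&=\tfrac\ep2t-\ep^{-2}=2c_L\ep+(1-\alpha\ep^3)^{1/3}s&&\text{for LUE}_n.
\end{align*}
Thus
\[
\sigma-s=\gamma\ep+\kappa\ep^2s^2+O(\ep^3|s|),
\]
with $(\gamma,\kappa)=(c_G,\frac14)$ and $(2c_L,0)$ respectively. In particular $\sigma-s$ is bounded, and is $O(\ep(1+|s|))$. Apply Theorem \ref{optimal} at $\sigma$ and expand about $s$. The powers of $|s|$ in the remainders are absorbed by the decay of $F_2',F_2'',F_2'''$, so uniformly
\begin{equation}\label{final}
F_{n,2}^{G,L}(t)=F_2+\gamma\ep F_2'+\ep^2\Big[\big(\kappa-\tfrac15\big)s^2F_2'+\big(\tfrac{\gamma^2+\eta^2}2-\tfrac15\big)F_2''\Big]+O(\ep^3).
\end{equation}

This extends to all real $s$. Indeed, the right side is $O(\ep^3)$ for $s\le-1/\ep$ and $1+O(\ep^3)$ for $s\ge1/\ep$. The left side is nondecreasing in $s$, lies in $[0,1]$, and satisfies \eqref{final} at $s=\pm1/\ep$.

By Lemma \ref{traces}, $F_2'=F_2u_0$ and the bracket in \eqref{final} equals
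\[
F_2\Big[\big(\tfrac15-\kappa\big)E_0+\big(\gamma^2+\eta^2-\tfrac25\big)v_0\Big].
\]
For GUE$_n$ this is $-\frac1{20}F_2E^G$, and $\ep=n^{-1/3}$. For LUE$_n$ it is $\frac15F_2E^L$, and $\ep=(2n)^{-1/3}+O(n^{-4/3})$. This proves \eqref{edgeworth}. Finally, $E^G-E^L=(5-20c_G^2-20c_L^2)v_0$, which vanishes when $c_G^2+c_L^2=\frac14$. \qed

\appendix

\section{Proof of Theorem \ref{smooth}}

Let $|\ep|\le\delta\le\frac16$. The constants $C$ and $N$ below depend only on $\alpha$ and $\eta$. The region
\[
\Omega=\{p+ir:\ 0\le p\le1+|r|/2\}
\]
is star-shaped about $0$ and contains $\Gamma_\delta$. For $\zeta=p+ir\in\Omega$,
\begin{equation}\label{region}
\re\zeta^2\le2-\tfrac12r^2,\qquad\text{and so}\qquad|1-\ep^2\zeta^2|\ge\tfrac12(1+\ep^2r^2).
\end{equation}
Hence, for $z=1+\delta|r|+ir$,
\begin{equation}\label{poly}
|\partial_\ep^k\theta_{\pm\alpha}(z)|\le C(1+|r|)^N\qquad(0\le k\le4).
\end{equation}
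We claim that, if $\delta_0$ is small enough and $\delta\le\delta_0$,
\begin{equation}\label{decay}
\re\theta_{\pm\alpha}(z)\le C-2|r| .
\end{equation}

By \eqref{poly} we may assume $|r|\ge24$. By \eqref{region}, the part $(\eta\ep\mp\alpha\ep^2\zeta)/(1-\ep^2\zeta^2)$ of the integrand in \eqref{theta} is at most $C\delta$ in modulus on $\Omega$. It therefore contributes at most $|r|$ when $\delta_0$ is small.

Integrate the remaining part, $\zeta^2/(1-\ep^2\zeta^2)$, from $0$ to $ir$ and then horizontally to $z$. The first segment gives a purely imaginary number. On the second, $\re\zeta^2\le-\rho$ with $\rho=r^2/4$, so $|1-\ep^2\zeta^2|\ge1+\ep^2\rho$ and
\[
\re\frac{\zeta^2}{1-\ep^2\zeta^2}=\frac1{\ep^2}\Big(\re\frac1{1-\ep^2\zeta^2}-1\Big)\le-\frac\rho{1+\ep^2\rho}\le-\frac12\min(\rho,\delta^{-2}).
\]
The resulting bound also holds for $\ep=0$. This segment has length $1+\delta|r|$, so it contributes at most $-\frac12\min(r^2/4,|r|/\delta)\le-3|r|$ to the real part. This proves \eqref{decay}.

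Now read \eqref{M} as an integral of rank one operators with kernels $e^{-Xz}e^{-Yw}$. For $s\ge-1/\delta$,
\[
\|e^{-Xz}\|_{L^2(s,\infty)}\le e^{-s\re z}\le e^{-s+|r|}.
\]
Also $|z+w|\ge2$ and $|dz|\le2\,dr$. Write $w=1+\delta|r'|+ir'$. By \eqref{poly} and \eqref{decay}, the integrand and its first four derivatives in $\ep$ have trace norm at most
\[
Ce^{-2s}(1+|r|)^{4N}(1+|r'|)^{4N}e^{-|r|-|r'|}.
\]
This bound is integrable in $(r,r')$ and independent of $\ep$ and $\delta$. The theorem follows by dominated convergence. \qed

\end{document}
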